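\documentclass[aps]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Separability and lifetime of the atom-field entanglement in the
dispersive Jaynes-Cummings model with an external source and a thermal
reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the separability problem for an atom dispersively coupled to a
driven field mode that is damped by a reservoir at nonzero temperature. If
the field starts in a coherent or displaced thermal state, the atom-field
state is separable if and only if its partial transpose is positive, and one
explicit inequality decides this at every time. The result follows from a
separability criterion for a qubit and several modes whose density matrix
has phase-insensitive Gaussian blocks. We also determine exactly when the
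partial transpose is positive for all initial states at once, and we prove
that all initial states become separable after a common finite time. At low
temperature this time is $1/(k\bar n)+O(1)$, where $k$ is the damping
constant and $\bar n$ is the thermal photon number. The leading term depends
neither on the intensity of the source, provided it is nonzero, nor on the
atom-field coupling. Without the source, the negativity of every state
vanishes within a time of order $\ln(1/\bar n)$.
\end{abstract}
\maketitle

\section{Introduction}

Entanglement between an atom and a cavity field is a basic resource of cavity
quantum electrodynamics, and it is always produced in competition with the
losses of the cavity. A source can replace the photons that leak out.
However, those photons carry information about the atom, so the source also
feeds the process that destroys the entanglement. It is natural to ask how
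long the entanglement of a continuously pumped system can last.

Peixoto de Faria and Nemes \cite{source} studied this competition in the
dispersive Jaynes-Cummings model (JCM) with a reservoir at zero temperature.
They showed that the stationary state is separable. For one initial state
they also calculated the concurrence, which tends to zero but remains
positive at all late times. That calculation is possible because the field
stays in the span of two coherent states. At nonzero temperature the field
state has infinite rank and the reduction to two qubits is lost. A positive
partial transpose (PPT) is still necessary for separability \cite{peres},
but in general it is not sufficient once a qubit is paired with four or more
levels \cite{hhh,ph}. The theorems on Gaussian states
\cite{simon,wernerwolf} do not apply, since one party is a qubit.

The thermal master equation itself has been solved. Clerk and Utami
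\cite{clerk} did so with a Gaussian ansatz, and Braccini, Bose and Serafini
\cite{braccini} developed a general formalism for such ``Gaussian-branched''
states. The work closest to ours is that of Utami and Clerk \cite{utami}.
They found the negativity in closed form at zero temperature and evaluated it
numerically at nonzero temperature. Related states have been studied with
entanglement witnesses \cite{kreis}. For a qubit that dephases by unitary
interaction with its environment, separability is understood when the qubit
is initially pure \cite{roszak}; mixed qubit states have recently been
examined through the partial transpose \cite{strzalka}. For a thermal bath of
oscillators, Pernice and Strunz \cite{pernice} obtained one sufficient
condition for separability and another for entanglement, and asked what
happens between the two. We know of no necessary and sufficient condition for
the thermal dispersive JCM.

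We obtain the following results.
\begin{enumerate}
\item For a coherent or displaced thermal initial field and any initial
atomic state, PPT is equivalent to separability. The condition is explicit
and holds for any temperature and any time dependence of the source.

\item At any given time, all initial states have evolved into PPT states if
and only if the superpositions $|e,\alpha\rangle+|g,\alpha'\rangle$ of two
coherent states have evolved into separable states.

\item With a constant source and at any nonzero temperature, all initial
states become separable after a common finite time. This is a uniform version
of entanglement sudden death \cite{yu}. For $\bar n\to0$ and a nonzero source
the smallest such time is $1/(k\bar n)+O(1)$.
\end{enumerate}
The main step is the construction of separable decompositions. We write the
state as the exponential of a polynomial kernel, which reduces the problem to
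the sector with at most one photon.

Section II collects the solution of the master equation. Section III states
the separability criterion and applies it to an uncorrelated initial state.
Section IV treats arbitrary initial states and discusses the results. The
appendix proves the criterion and shows that its hypothesis cannot be
removed.

\section{The dynamics of the atom-field system in the presence of a source
and a thermal reservoir}

With the conventions of Ref.~\cite{source}, the master equation in the
interaction picture is
\begin{align}
\frac{d\hat\rho}{dt}={}&-i\omega\left[(\hat a^\dagger\hat a+1)
|e\rangle\langle e|-\hat a^\dagger\hat a|g\rangle\langle g|,\hat\rho\right]
-i\left[F\hat a^\dagger+F^*\hat a,\hat\rho\right] \label{master}\\
&+k(\bar n+1)\left(2\hat a\hat\rho\hat a^\dagger
-\{\hat a^\dagger\hat a,\hat\rho\}\right)
+k\bar n\left(2\hat a^\dagger\hat\rho\hat a
-\{\hat a\hat a^\dagger,\hat\rho\}\right).\notag
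\end{align}
Here $\omega$ is the dispersive coupling, $F$ is the amplitude of the source,
$k$ is the damping constant and $\bar n$ is the thermal photon number. We
take $\omega,k,\bar n>0$. The source is constant unless stated otherwise.

\subsection{Solution of the equations of motion}

The solution is that of Refs.~\cite{clerk,utami}, written in a form suited to
our purpose. We represent a field operator $\hat X$ by its kernel
\begin{equation}
K(z,w)=\langle0|e^{z\hat a}\hat Xe^{w\hat a^\dagger}|0\rangle .
\end{equation}
The products $\hat a\hat X$, $\hat a^\dagger\hat X$, $\hat X\hat a$ and
$\hat X\hat a^\dagger$ have kernels $\partial_zK$, $zK$, $wK$ and
$\partial_wK$. For the blocks $\hat\rho_{ij}=\langle i|\hat\rho|j\rangle$,
$i,j\in\{e,g\}$, we set
\begin{equation}
K_{ij}=\frac{C_{ij}}{1+m_{ij}}
\exp\left[zw-\frac{(z-\tilde b_{ij})(w-b_{ij})}{1+m_{ij}}\right],
\label{ansatz}
\end{equation}
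so that $C_{ij}=\tr\hat\rho_{ij}$. A thermal state with $n_0$ photons,
displaced by $\alpha$, has $m=n_0$, $b=\alpha$ and $\tilde b=\alpha^*$. The
operator $|\alpha\rangle\langle\alpha'|$ has $m=0$, $b=\alpha$,
$\tilde b=\alpha'^*$ and $C=\langle\alpha'|\alpha\rangle$. We always take the
same initial value $n_0$ for all the $m_{ij}$.

Equation (\ref{master}) preserves the form (\ref{ansatz}). The diagonal
blocks are displaced thermal states with constant weights $C_{ii}$. They have
$m_{ii}=N$ and $b_{ii}=\tilde b_{ii}^*=\beta_i$, where
\begin{equation}
N=\bar n+(n_0-\bar n)e^{-2kt},\qquad
\dot\beta_{e,g}=-(k\pm i\omega)\beta_{e,g}-iF. \label{diag}
\end{equation}
For the block $eg$ we omit the indices and define $\sigma=k+i\omega(1+2m)$.
Substitution gives
\begin{gather}
\dot m=2k(\bar n-m)-2i\omega m(1+m),\label{riccati}\\
\dot b=-\sigma b-iF,\qquad \dot{\tilde b}=-\sigma\tilde b+iF^*,\qquad
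\dot C=(k-\sigma-2i\omega b\tilde b)C.\notag
\end{gather}
These equations also hold when $F$ depends on time. The block $ge$ is the
adjoint one, with $m_{ge}=m^*$ and $b_{ge}=\tilde b^*$.

The first of Eqs.~(\ref{riccati}) is equivalent to
$\dot\sigma=\Omega^2-\sigma^2$, where
\begin{equation}
\Omega^2=k^2-\omega^2+2ik\omega(2\bar n+1),\qquad \re\Omega>0 .
\end{equation}
Since $|\Omega^2|>k^2+\omega^2$, we have $\re\Omega>k$. A subscript $0$ will
denote initial values. For constant $F$ the solution is
\begin{gather}
S=\cosh\Omega t+\frac{\sigma_0}{\Omega}\sinh\Omega t,\qquad
\sigma=\frac{\dot S}{S},\qquad
C=C_0\frac{e^{kt}}{S}e^{-2i\omega I},\label{sol}\\
b=-\frac{iF\sigma}{\Omega^2}+\frac PS,\qquad
\tilde b=\frac{iF^*\sigma}{\Omega^2}+\frac{\tilde P}S,\notag\\
I\equiv\int_0^tb\tilde b\,dt'
=\frac{|F|^2}{\Omega^4}(\Omega^2t-\sigma+\sigma_0)
+\frac{i(F^*P-F\tilde P)}{\Omega^2}\left(1-\frac1S\right)
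+P\tilde P\,\frac{\sinh\Omega t}{\Omega S},\notag
\end{gather}
with $P=b_0+iF\sigma_0/\Omega^2$ and
$\tilde P=\tilde b_0-iF^*\sigma_0/\Omega^2$.

We shall need one inequality. Let $q=N/(1+N)$, $\zeta=m/(1+m)$ and
$\Gamma=k(2\bar n+1)$. Equation (\ref{riccati}) becomes
\begin{equation}
\zeta(t)=e^{-2(\Gamma+i\omega)t}q(0)+2k\int_0^t
e^{-2(\Gamma+i\omega)(t-t')}\left[(\bar n+1)\zeta^2(t')+\bar n\right]dt',
\label{zeta}
\end{equation}
and $q$ obeys the same equation with $\omega=0$. For $n_0\ge0$, iteration
gives $|\zeta|\le q<1$, so the solution exists at all times. Equality at some
$t>0$ would require both $\zeta^2=q^2$ on $(0,t)$ and an integrand of
constant phase, which is impossible. In the stationary limit the same
equation gives $|\zeta|\le q\Gamma/|\Gamma+i\omega|$. Therefore
\begin{equation}
|\zeta|<q\qquad\text{for }0<t\le\infty. \label{strict}
\end{equation}

\subsection{Behavior at long times}

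Let $R_0$ be one plus the largest modulus of the initial amplitudes. For
large $t$, $S=e^{\Omega t}[1+O(e^{-2kt})](\Omega+\sigma_0)/2\Omega$. Hence
$N$ and $m$ approach $\bar n$ and $m_\infty=(\Omega-k-i\omega)/2i\omega$ with
errors $O(e^{-2kt})$, while
\begin{equation}
\beta_{e,g}\to\frac{-iF}{k\pm i\omega},\qquad b\to-\frac{iF}\Omega,\qquad
\tilde b\to\frac{iF^*}\Omega \label{limits}
\end{equation}
with errors $O(R_0e^{-kt})$. Completing the square in $I$, we find
\begin{equation}
\ln\left|\frac C{C_0}\right|=-\gamma t
-\re\frac{2i\omega(b_0-iF/\Omega)(\tilde b_0+iF^*/\Omega)}{\Omega+\sigma_0}
+O(1)+O(R_0^2e^{-kt}), \label{longC}
\end{equation}
where
\begin{equation}
\gamma=\re\Omega-k+\frac{4k\omega^2(2\bar n+1)|F|^2}{|\Omega|^4}>0 .
\label{gamma}
\end{equation}
Because $\re(\Omega+\sigma_0)>2k$, these estimates also hold for the formal
value $n_0=-1$, which is used in Section IV. The implied constants do not
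depend on the initial amplitudes. For fixed $k$, $\omega$ and $F$ they are
uniform in $0<\bar n\le1$ and $|n_0|\le1$.

\section{The evolution of an uncorrelated initial state}

\subsection{Deciding separability}

A state is separable if it is a trace-norm limit of mixtures of product
states. We state our criterion for a qubit and $L$ modes, with
$z,w\in\mathbb C^L$. Suppose that $K_{ij}=e^{h_{ij}}$, where
\begin{equation}
h_{ij}(z,w)=c_{ij}+z^Tu_{ij}+u_{ji}^\dagger w+z^T\Lambda_{ij}w,\qquad
c_{ji}=c_{ij}^*,\quad\Lambda_{ji}=\Lambda_{ij}^\dagger . \label{h}
\end{equation}
The $u_{ij}$ are vectors and the $\Lambda_{ij}$ are $L\times L$ matrices. We
call $K$ positive if every finite matrix $[K_{i_ai_b}(z_a,z_b^*)]_{a,b}$ is
positive semidefinite. For the kernel of an operator this is positivity of
the operator. Define
\begin{equation}
\Lambda=\begin{pmatrix}\Lambda_{ee}&\Lambda_{eg}\\
\Lambda_{ge}&\Lambda_{gg}\end{pmatrix},\quad
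y=\begin{pmatrix}u_{ee}-u_{eg}\\u_{ge}-u_{gg}\end{pmatrix},\quad
\tilde y=\begin{pmatrix}u_{eg}-u_{gg}\\u_{ee}-u_{ge}\end{pmatrix},\quad
\kappa=c_{ee}+c_{gg}-2\re c_{eg}. \label{data}
\end{equation}
Let $\tilde\Lambda$ be $\Lambda$ with its two diagonal blocks exchanged, and
put
\begin{equation}
M=\begin{pmatrix}\Lambda&y\\y^\dagger&\kappa\end{pmatrix},\qquad
\tilde M=\begin{pmatrix}\tilde\Lambda&\tilde y\\
\tilde y^\dagger&\kappa\end{pmatrix}.
\end{equation}
The following statements are proved in the appendix.

\medskip\noindent\textbf{Criterion.}
\begin{enumerate}
\item[(i)] \emph{$K$ is positive if and only if $M\ge0$, and its partial
transpose is positive if and only if $\tilde M\ge0$. In both cases it is
enough to test the $2\times2$ principal minors with one index $e$ and one
index $g$.}

\item[(ii)] \emph{Let $K_{ee}$ and $K_{gg}$ be kernels of positive operators
of finite trace. Assume that $\Lambda_{ee}=\Lambda_{gg}$, or that $L\le2$.
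Then, up to normalization, $K$ is the kernel of a separable state if and only
if $M\ge0$ and $\tilde M\ge0$.}

\item[(iii)] \emph{For $L=3$ there are entangled PPT states of the form
(\ref{h}), with $\Lambda_{ee}\ne\Lambda_{gg}$.}
\end{enumerate}

We exclude the trivially separable case $\hat\rho_{eg}=0$. The solution
(\ref{ansatz}) then has the form (\ref{h}), with $L=1$ and
\begin{equation}
\Lambda=\tilde\Lambda=\begin{pmatrix}q&\zeta\\\zeta^*&q\end{pmatrix},\qquad
u_{ij}=\frac{b_{ij}}{1+m_{ij}},\qquad
c_{ij}=\ln\frac{C_{ij}}{1+m_{ij}}-\frac{b_{ij}\tilde b_{ij}}{1+m_{ij}} .
\label{dictionary}
\end{equation}
For a physical state $M\ge0$ holds automatically, and $\Lambda>0$ for $t>0$
by (\ref{strict}). We conclude that \emph{the atom and the field are
entangled if and only if}
\begin{equation}
\mathcal E\equiv\tfrac12\left(\tilde y^\dagger\Lambda^{-1}\tilde y
-\kappa\right)>0 . \label{E}
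\end{equation}
This holds for an arbitrary source $F(t)$. It covers the product of any
atomic state with any coherent or displaced thermal state, and also the
initial states $|e,\alpha\rangle+|g,\alpha'\rangle$.

By part (i), whenever $\mathcal E>0$ there are two coherent states such that
\begin{equation}
|\langle e,\beta|\hat\rho|g,\beta'\rangle|^2>
\langle e,\beta'|\hat\rho|e,\beta'\rangle\,
\langle g,\beta|\hat\rho|g,\beta\rangle .
\end{equation}
Projecting the field onto their span gives an entangled state of two qubits,
which is distillable \cite{distill}. So these initial states never produce
bound entanglement.

\subsection{The global density operator}

We now take the thermal counterpart of the preparation of
Ref.~\cite{source}. The pumped cavity is in its stationary state,
$n_0=\bar n$ and $\alpha=-iF/k$, when the atom enters. The atomic state
$\hat\rho^a$ is arbitrary and matters only through
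\begin{equation}
r=\frac{|\rho^a_{eg}|}{\sqrt{\rho^a_{ee}\rho^a_{gg}}}\in(0,1].
\end{equation}
The amplitudes are $\beta_e=-iF\phi$, $\beta_g=-iF\phi^*$, $b=-iF\theta$ and
$\tilde b=iF^*\theta$, where
\begin{equation}
\phi=\frac{1+i(\omega/k)e^{-(k+i\omega)t}}{k+i\omega},\qquad
\theta=\frac\sigma{\Omega^2}
+\left(\frac1k-\frac{\sigma_0}{\Omega^2}\right)\frac1S .
\end{equation}
It follows that $\tilde y=-iF(\eta,-\eta^*)^T$ with
$\eta=\theta/(1+m)-\phi^*/(1+\bar n)$. Condition (\ref{E}) becomes
\begin{equation}
\mathcal E=|F|^2\mathcal A(t)-\mathcal B(t)+\ln r>0, \label{explicit}
\end{equation}
where
\begin{subequations}
\begin{align}
\mathcal A&=\frac{q|\eta|^2+\re(\zeta\eta^{*2})}{q^2-|\zeta|^2}
+\frac{|\phi|^2}{1+\bar n}-\re\frac{\theta^2}{1+m}
+2\omega\im\int_0^t\theta^2dt',\label{A}\\
\mathcal B&=\ln\frac{|(1+m)S|}{1+\bar n}-kt .
\end{align}
\end{subequations}
The integral equals $I/|F|^2$ and is given in (\ref{sol}). Neither
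$\mathcal A$ nor $\mathcal B$ depends on $F$. The condition $M\ge0$ for $F=0$
and $r=1$ shows that $\mathcal B\ge0$. Thus, at a time when $\mathcal A>0$,
the system is entangled exactly when $|F|^2$ exceeds
$(\mathcal B-\ln r)/\mathcal A$. At a time when $\mathcal A\le0$, it is
separable for every intensity.

\subsubsection{Entanglement at short and long times}

Let $U=1/[k(1+\bar n)]$. Expanding Eqs.~(\ref{diag}) and (\ref{riccati})
about $t=0$ gives
\begin{gather*}
\im\eta=-2\omega Ut+O(t^2),\qquad\re\eta=O(t^3),\qquad
\arg\zeta=-2\omega t+O(t^2),\\
q^2-|\zeta|^2=\tfrac83\,\omega^2k\bar n\,q(1+q)\,t^3+O(t^4).
\end{gather*}
The numerator of the first term of (\ref{A}) equals
\begin{equation*}
(q-|\zeta|)|\eta|^2
+2|\zeta|\left[\re\left(\eta e^{-\frac i2\arg\zeta}\right)\right]^2
=8q\omega^4U^2t^4+O(t^5).
\end{equation*}
The sum of the other terms of $\mathcal A$ is $O(t^2)$, and so is
$\mathcal B$, because $\dot m$, $\dot\theta$, $\dot\phi$ and $\sigma-k$ are
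imaginary at $t=0$. Hence
\begin{equation}
\mathcal E=\ln r+
\frac{3\omega^2|F|^2\,t}{k^3\bar n(\bar n+1)(2\bar n+1)}+O(t^2).
\end{equation}
For $r=1$, any nonzero source entangles the system immediately, at every
temperature.

At long times $\Lambda$, $y$ and $\tilde y$ tend to limits $\Lambda_\infty$,
$y_\infty$ and $\tilde y_\infty$ that do not depend on the initial state,
while $\kappa=2\gamma t+O(1)$. So $\mathcal E=-\gamma t+O(1)$, and the state
is separable from a finite time $t_*$ onward.

We evaluate $t_*$ for $\bar n\to0$, keeping $k$, $\omega$, $r$ and $F\ne0$
fixed. Let
\begin{equation}
\lambda=\frac k{k+i\omega},\qquad
D^2=|\beta_e(\infty)-\beta_g(\infty)|^2
=\frac{4\omega^2|F|^2}{(k^2+\omega^2)^2}.
\end{equation}
Then $m_\infty=\lambda\bar n+O(\bar n^2)$ and $\gamma=kD^2+O(\bar n)$. From
(\ref{limits}),
\begin{equation}
\Lambda_\infty=\bar n\begin{pmatrix}1&\lambda\\\lambda^*&1\end{pmatrix}
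+O(\bar n^2),\quad y_\infty=O(\bar n),\quad
\tilde y_\infty=[\beta_e(\infty)-\beta_g(\infty)]
\begin{pmatrix}1\\1\end{pmatrix}+O(\bar n). \label{lowT}
\end{equation}
Since $\re\lambda=|\lambda|^2<1$, we obtain
\begin{equation}
\tilde y_\infty^\dagger\Lambda_\infty^{-1}\tilde y_\infty
=\frac{D^2}{\bar n}\,\frac{2-2\re\lambda}{1-|\lambda|^2}+O(1)
=\frac{2D^2}{\bar n}+O(1),\qquad
y_\infty^\dagger\Lambda_\infty^{-1}y_\infty=O(\bar n). \label{forms}
\end{equation}
For $t\ge1/(2k\bar n)$, replacing the two quadratic forms by these limits
causes an error $O(\bar n^{-2}R_0^2e^{-kt})$, which is negligible. In that
range $\mathcal E=D^2(1/\bar n-kt)+O(1+\bar nt)$. Therefore
\begin{equation}
t_*=\frac1{k\bar n}+O(1). \label{tstar}
\end{equation}

\section{The evolution of an arbitrary initial state}

The initial state may now be mixed, entangled and non-Gaussian, and may have
any energy. Let $t_{\rm ppt}$ be the smallest time after which $\hat\rho(t)$
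is PPT for every initial state. Define $t_{\rm sep}$ in the same way with
separability in place of PPT. Clearly $t_*\le t_{\rm ppt}\le t_{\rm sep}$.

We write $K_{ij}[n_0;x,x']$ for the solution (\ref{ansatz}) whose initial
values are $m_{ij}=n_0$, $b_{ij}=x$, $\tilde b_{ij}=x'$ and $C_{ij}=1$.

\subsection{The partial transpose}

An initial block $e^{x\hat a^\dagger}|0\rangle\langle0|e^{x'\hat a}$ evolves
into the kernel $e^{xx'}K_{ij}[0;x,x'](z,w)$. The amplitudes $b$ and
$\tilde b$ are affine in $x$ and $x'$, respectively. So the logarithm of this
kernel contains only affine terms and the monomials $zw$, $zx$, $wx'$ and
$xx'$.

Transposing the field exchanges $z$ and $w$. After this exchange, each of the
four monomials is the product of one variable from $(z,x)$ and one from
$(w,x')$. The transposed propagator therefore has the form (\ref{h}) with
$L=2$, and part (i) of the criterion applies to it.

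Its $2\times2$ minors with one index $e$ and one index $g$ are, up to
positive factors, minors of the partially transposed states that evolve from
$|e,\alpha\rangle+|g,\alpha'\rangle$. If all these states are PPT, the whole
transposed propagator is a positive kernel. Then every initial vector
$\sum_{i,l}v_{il}e^{x_l\hat a^\dagger}|i,0\rangle$, with finitely many terms,
evolves into a PPT state. Such vectors are dense, and the PPT states form a
closed convex set. The converse is trivial, so we have proved:

\medskip\noindent\emph{At a given time, $\hat\rho(t)$ is PPT for every
initial state if and only if $\mathcal E\le0$ for all the initial states
$|e,\alpha\rangle+|g,\alpha'\rangle$.}\medskip

\noindent For these states $\mathcal E$ is an explicit quadratic polynomial
in $\alpha$, $\alpha'$ and their conjugates. This determines $t_{\rm ppt}$
exactly.

As an application, let $F=0$ and $\bar n\to0$, and put
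$X=|\alpha|^2+|\alpha'|^2$. Equations (\ref{sol}) give
$|\tilde y|^2=O(Xe^{-2kt})$ and
\begin{equation*}
\kappa=\kappa|_{\alpha=\alpha'=0}+X-2\re(\lambda\alpha\alpha'^*)
+O\left((\bar n+e^{-2kt})X\right).
\end{equation*}
The first term is nonnegative because $M\ge0$, and $|\lambda|<1$. Once
$e^{-2kt}/\bar n$ is below a small enough constant, (\ref{lowT}) gives
$\|\Lambda^{-1}\|=O(1/\bar n)$, and $\mathcal E\le0$ for all $\alpha$ and
$\alpha'$. Hence
\begin{equation}
t_{\rm ppt}\le\frac1{2k}\ln\frac1{\bar n}+O(1)\qquad(F=0). \label{nosource}
\end{equation}

\subsection{The complete loss of entanglement}

For general states PPT does not guarantee separability, so a further argument
is needed. We write $\hat\rho(t)$ as a mixture of operators of the form
(\ref{ansatz}), weighted by the Husimi function of the initial state.
Phase-space smoothing was used to prove finite-time disentanglement of two
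particles in Ref.~\cite{dodd}. Here the components of the mixture are not
product states, and their separability comes from our criterion.

Fix $i$, $j$, $t$, $z$ and $w$, and write
$K_{ij}[0;x,x']=\exp(\ell_0+\ell x+\ell'x'-sxx')$. A displaced thermal state
is a Gaussian mixture of coherent states. By linearity, for $n_0>0$ and
$x'=x^*$,
\begin{equation}
K_{ij}[n_0;x,x']=\frac{e^{\ell_0}}{1+n_0s}
\exp\frac{\ell x+\ell'x'+n_0\ell\ell'-sxx'}{1+n_0s}. \label{heat}
\end{equation}
Both sides are entire in $x$ and $x'$. On both sides the prefactor and the
exponent are rational in $n_0$. So (\ref{heat}) also holds for independent
$x$, $x'$ and, at large $t$, for $n_0=-1$.

As $t\to\infty$, $s$ tends to $0$ for the diagonal blocks and to
$2i\omega/(\Omega+k+i\omega)$ for the block $eg$. The real part of $1/(1-s)$
then tends to $1$ and to $1+\nu$, respectively, where
\begin{equation}
\nu=\re\frac{2i\omega}{\Omega+k-i\omega}
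=\frac{\re\Omega-k}{2k(\bar n+1)}>0 .
\end{equation}
For large $t$ the following Gaussian integral therefore converges, and
(\ref{heat}) gives its value:
\begin{equation}
K_{ij}[0;x,x^*]=\int\frac{d^2\alpha}\pi\,
e^{-(\alpha_j-x)(\alpha_i^*-x^*)}K_{ij}[-1;\alpha_j,\alpha_i^*],\qquad
\alpha_i=\alpha+\xi_i . \label{conv}
\end{equation}
The constants $\xi_e$ and $\xi_g$ are arbitrary, since a Gaussian integral is
unchanged by independent shifts of $\alpha$ and $\alpha^*$. We choose
$\xi_g=iF/\Omega$ and $\xi_e=iF/\Omega^*$, and define
\begin{equation}
G_{ij}(\alpha)=
\frac{K_{ij}[-1;\alpha_j,\alpha_i^*]}{\langle\alpha_i|\alpha_j\rangle}.
\end{equation}

The kernel $G(\alpha)$ has the form (\ref{h}) with
$\Lambda_{ee}=\Lambda_{gg}$. For large $t$ we have $N>0$, so its diagonal
blocks are normalized displaced thermal states. The modulus of
$\langle\alpha_e|\alpha_g\rangle$ does not depend on $\alpha$. With our
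choice of the $\xi_i$, the product
$(b_0-iF/\Omega)(\tilde b_0+iF^*/\Omega)$ in (\ref{longC}) equals
$|\alpha|^2$. Hence
\begin{equation}
\kappa=2\gamma t+2\nu|\alpha|^2+O(1)+O\left((1+|\alpha|^2)e^{-kt}\right).
\label{kappaG}
\end{equation}
The forms $y^\dagger\Lambda^{-1}y$ and $\tilde y^\dagger\Lambda^{-1}\tilde y$
differ from their finite limits by $O((1+|\alpha|^2)e^{-kt})$. Since $\gamma$
and $\nu$ are positive, there is a finite $T$ such that $M\ge0$ and
$\tilde M\ge0$ for all $t\ge T$ and \emph{all} $\alpha$. By part (ii) of the
criterion, $G(\alpha)$ is then the kernel of a separable operator
$\hat G(\alpha)$ of trace $2$.

For $t\ge T$ and every initial state we now have
\begin{equation}
\hat\rho_{ij}(t)=\int\frac{d^2\alpha}\pi\,Q_{ij}(\alpha)\,
\hat G_{ij}(\alpha),\qquad
Q_{ij}(\alpha)=\langle\alpha_i|\hat\rho_{ij}(0)|\alpha_j\rangle .
\label{mixture}
\end{equation}
Indeed, for a block $\hat\rho_{ij}(0)=|x\rangle\langle x|$ this is
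(\ref{conv}). Coherent projectors span a dense subspace of the trace class.
Both sides are continuous in trace norm, because $\|\hat G_{ij}\|_1\le1$ and
$\int|Q_{ij}|\,d^2\alpha/\pi\le\|\hat\rho_{ij}(0)\|_1$.

The $2\times2$ matrix $Q(\alpha)$ is positive semidefinite. Multiplying the
blocks by its entries is a completely positive map on the atom alone, and
such a map preserves separability. Therefore \emph{every initial state is
separable for $t\ge T$, and $t_{\rm sep}$ is finite for every $\bar n>0$ and
every $F$.}

It remains to estimate $T$ for $F\ne0$ and $\bar n\to0$. In this limit
$\nu=\omega^2\bar n/(k^2+\omega^2)+O(\bar n^2)$. For $t\ge1/(2k\bar n)$, all
the errors that depend on $\alpha$ are
$O(\bar n^{-2}e^{-1/(2\bar n)}(1+|\alpha|^2))$, so they are absorbed by the
terms $2\nu|\alpha|^2$ and $O(1)$ in (\ref{kappaG}). By (\ref{forms}), both
matrices are positive as soon as $\gamma t\ge D^2/\bar n+O(1)$. Since
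$\gamma=kD^2+O(\bar n)$, we may take $T=1/(k\bar n)+O(1)$. The lower bound
(\ref{tstar}) matches this value:
\begin{equation}
t_{\rm sep}=\frac1{k\bar n}+O(1),\qquad
t_{\rm ppt}=\frac1{k\bar n}+O(1)\qquad(F\ne0,\ \bar n\to0). \label{main}
\end{equation}
The remainders depend on $k$, $\omega$ and $F$.

\subsection{Results and discussion}

Equations (\ref{nosource}) and (\ref{main}) show what a constant source can
do against the reservoir. It extends the lifetime of the negativity from at
most a logarithm of $1/\bar n$ to $1/(k\bar n)$. At leading order, neither a
stronger source nor a different initial state extends it further. The reason
is a cancellation. The coherence that must be lost before the state becomes
separable is $D^2/\bar n$ on a logarithmic scale, and it is lost at the rate
$kD^2$. Both are proportional to the intensity. The infinite lifetime found
in Ref.~\cite{source} is the limit of this law as $\bar n\to0$.

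The quantity $\mathcal E$ has an exact meaning: an entangled state becomes
separable precisely when $\hat\rho_{eg}$ is reduced by the factor
$e^{-\mathcal E}$. It does not measure the amount of entanglement, which is
small near $t_*$ in the regime of (\ref{main}). To see this, let
$\mu=\exp[(y^\dagger\Lambda^{-1}y-\kappa)/2]\le1$. By part (i), dividing
$\hat\rho_{eg}$ by $\mu$ leaves a positive operator. So $\hat\rho$ is a
mixture of that state, with weight $\mu$, and a separable block-diagonal
state. Its concurrence is at most $\mu$, which decays as $e^{-\gamma t}$.

The criterion also applies to the model of Ref.~\cite{pernice} with any
finite number of bath modes. There, up to a phase,
$\hat\rho_{ij}=\rho^a_{ij}\hat D(\beta_i)\hat\rho_{\rm th}
\hat D^\dagger(\beta_j)$, where $\hat D$ is the displacement operator and
$\hat\rho_{\rm th}$ is thermal at temperature $\Theta$. All the blocks
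$\Lambda_{ij}$ equal
$\Lambda_0={\rm diag}(e^{-\hbar\omega_l/k_B\Theta})$, and
$u_{ij}=\beta_i-\Lambda_0\beta_j$. With $\Delta=\beta_e-\beta_g$ we find
$\tilde y=(\Delta,\Delta)^T$ and
$\kappa=\Delta^\dagger\Lambda_0\Delta-2\ln r$. The state is therefore
separable if and only if
\begin{equation}
\sum_l|\Delta_l|^2\sinh\frac{\hbar\omega_l}{k_B\Theta}\le\ln\frac1r .
\end{equation}
For equal qubit populations this is the complement of the entanglement
condition of Ref.~\cite{pernice}. In that case the region left undecided
there is entirely separable.

Three questions are not settled here. We have not computed the value of the
concurrence at nonzero temperature. We do not know whether
$t_{\rm sep}=t_{\rm ppt}$ exactly. Finally, kernels with squeezing terms lie
outside the criterion, although squeezed initial states are covered by
Section IV.

\appendix
\section{On the separability of states with Gaussian blocks}

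The method adapts to separable kernels the classical idea of Schoenberg
\cite{schoenberg}, that a kernel is positive if its logarithm is
conditionally positive. We use two known results in finite dimensions.
\begin{enumerate}
\item A positive matrix on $\mathbb C^2\otimes\mathbb C^2$ or
$\mathbb C^2\otimes\mathbb C^3$ with a positive partial transpose is
separable \cite{hhh}.

\item A positive matrix on $\mathbb C^2\otimes\mathbb C^d$ with two equal
diagonal blocks is separable, for every $d$ \cite{gurvits}.
\end{enumerate}

\subsection{On the positivity of the kernel}

The polynomial $h$ is itself the kernel of a Hermitian matrix $H$ on the
$2(L+1)$-dimensional space with at most one photon. If $|l\rangle$ denotes
one photon in mode $l$, its elements are
\begin{equation*}
\langle i,l|H|j,l'\rangle=(\Lambda_{ij})_{ll'},\qquad
\langle i,l|H|j,0\rangle=(u_{ij})_l,\qquad
\langle i,0|H|j,0\rangle=c_{ij}.
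\end{equation*}
Let $|\pm\rangle=(|e\rangle\pm|g\rangle)/\sqrt2$. The constant kernel $1$
corresponds to $\Pi=2|+,0\rangle\langle+,0|$. The matrix $M$ is the quadratic
form of $H$ on the orthogonal complement of $|+,0\rangle$, in the basis
formed by the $|i,l\rangle$ and $|e,0\rangle-|g,0\rangle$.

Suppose $M\ge0$. Taking a Schur complement, we see that for each
$\epsilon>0$
\begin{equation}
H_\epsilon=H+\epsilon\mathbf 1+R\,\Pi>0 \label{Heps}
\end{equation}
for all sufficiently large $R$. Products of positive kernels are positive, by
the Schur product theorem. So the exponential of the kernel of $H_\epsilon$
is positive. Dividing by $e^R$ and letting $\epsilon\to0$ shows that $e^h$ is
positive.

Conversely, for the column vector $Z=(z^*,-z'^*,1)$,
\begin{equation}
\ln\frac{K_{ee}(z,z^*)K_{gg}(z',z'^*)}{|K_{eg}(z,z'^*)|^2}=Z^\dagger MZ .
\end{equation}
If these minors are nonnegative for all $z$ and $z'$, then $M\ge0$.

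Transposition of the qubit replaces $h_{ij}$ by $h_{ji}$. This turns $M$ into
$\tilde M$, up to the exchange of the first two block rows and columns. Part
(i) follows, and so does the necessity in part (ii).

\subsection{On the exponentials of separable kernels}

Call an entire kernel \emph{separable} if each truncation of its Taylor
series, at a fixed total degree in $z$ and in $w$, is a finite sum of terms
\begin{equation}
\chi_i\chi_j^*\,f(z)f^*(w). \label{product}
\end{equation}
Here $\chi\in\mathbb C^2$, $f$ is a polynomial, and $f^*$ has the conjugate
coefficients. These truncations are the kernels of the local projections onto
a bounded photon number. If a separable kernel has diagonal blocks of finite
trace, its projections converge in trace norm, and it defines a separable
operator.

Separable kernels form a convex cone. The cone is closed under locally
uniform limits, since the separable cone is closed in finite dimensions. It
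is also closed under pointwise products, because a product of two terms
(\ref{product}) is again of that form.

Let $\mathcal T$ be the set of kernels $h$ such that $e^{sh}$ is separable
for every $s>0$. By the preceding properties, $\mathcal T$ is a closed convex
cone. It has the following elements.
\begin{enumerate}
\item[(a)] Every separable kernel, by the exponential series.

\item[(b)] Every constant kernel $a_i+a_j^*$ with $a\in\mathbb C^2$, since
its exponential has the form (\ref{product}). This includes the real
constants of either sign.

\item[(c)] Every $h$ for which, for each $\epsilon>0$, the matrix
(\ref{Heps}) is separable for some $R$. This follows from (a), (b) and
closedness.

\item[(d)] For $p\in\mathbb C$ and $v\in\mathbb C^L$, with $p_e=p$ and
$p_g=0$, the kernel
\begin{equation}
h^{p,v}_{ij}=(p_i+z^Tv)(p_j^*+v^\dagger w)+p_i\,z^Tv+p_j^*\,v^\dagger w .
\end{equation}
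It is the limit as $\epsilon\to0$ of
\begin{equation*}
\frac1{2\epsilon^2}\sum_\pm\left[(1\pm\epsilon p_i)(1\pm\epsilon p_j^*)
(1\pm\epsilon z^Tv)(1\pm\epsilon v^\dagger w)-1\right],
\end{equation*}
which belongs to $\mathcal T$ by (a) and (b).
\end{enumerate}

To prove part (ii) it is enough to show that $M\ge0$ and $\tilde M\ge0$ imply
$h\in\mathcal T$. For $L\le2$ this is now immediate. For large $R$, both
$H_\epsilon$ and its partial transpose are positive. So $H_\epsilon$ is
separable by Ref.~\cite{hhh}, and (c) applies.

\subsection{On the decomposition for equal covariances}

Let $\Lambda_{ee}=\Lambda_{gg}$, with $L$ arbitrary, so that
$\tilde\Lambda=\Lambda$. By closedness of $\mathcal T$ we may add a small
multiple of the identity to $\Lambda$ and assume $\Lambda>0$. Put
$\delta=u_{ee}-u_{gg}$. Equation (\ref{data}) gives
\begin{equation}
y+\tilde y=d\equiv\begin{pmatrix}\delta\\\delta\end{pmatrix}.
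\end{equation}

Suppose first that $\delta=0$. Adding a kernel of type (b), which does not
change $M$, we can make $c_{ee}=c_{gg}$. The positive matrix $H_\epsilon$
then has equal diagonal blocks. It is separable by Ref.~\cite{gurvits}, and
$h\in\mathcal T$ by (c). This argument uses only
$\Lambda_{ee}=\Lambda_{gg}$, $\delta=0$ and $M\ge0$.

Now let $\delta\ne0$. We shall subtract two kernels of type (d) so as to
reach the previous case. Use the inner product defined by $\Lambda^{-1}$,
with norm $\|\cdot\|$, and write
\begin{equation}
y=\tau d+y_\perp,\qquad\tilde y=(1-\tau)d-y_\perp,\qquad y_\perp\perp d .
\end{equation}
The two conditions $M\ge0$ and $\tilde M\ge0$ together say that
\begin{equation}
\kappa\ge\|y_\perp\|^2+\kappa_1,\qquad
\kappa_1=\|d\|^2\max\left\{|\tau|^2,|1-\tau|^2\right\}. \label{both}
\end{equation}

The quantities (\ref{data}) depend linearly on $h$. For $h^{p,v}$ they are
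\begin{equation*}
\Lambda_{ij}=vv^\dagger,\qquad y=p^*\begin{pmatrix}v\\v\end{pmatrix},\qquad
\tilde y=p\begin{pmatrix}v\\v\end{pmatrix},\qquad\kappa=|p|^2 .
\end{equation*}
For any $\varrho$ with $|\varrho|\le1$ there are numbers $x_1$, $x_2$ with
$|x_1|^2+|x_2|^2=1$ and $x_1^2+x_2^2=\varrho$. For example, write
$\varrho=e^{2i\varphi}\cos2\vartheta$ and take
$x_1=e^{i\varphi}\cos\vartheta$, $x_2=ie^{i\varphi}\sin\vartheta$. Set
$v_a=x_a\delta/\|d\|$ for $a=1,2$, and choose
\begin{align*}
\varrho&=(1-\tau)/\tau^*,&p_a&=\|d\|\,\tau^*x_a&
&\text{if }|\tau|\ge|1-\tau|,\\
\varrho&=\tau/(1-\tau^*),&p_a&=\|d\|\,(1-\tau)x_a^*&
&\text{if }|\tau|<|1-\tau|.
\end{align*}
In both cases $h^{(1)}=h^{p_1,v_1}+h^{p_2,v_2}\in\mathcal T$ has
\begin{equation}
\Lambda^{(1)}=\frac{dd^\dagger}{\|d\|^2},\qquad y^{(1)}=\tau d,\qquad
\tilde y^{(1)}=(1-\tau)d,\qquad\kappa^{(1)}=\kappa_1 .
\end{equation}

The remainder $h^{(2)}=h-h^{(1)}$ has
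$\Lambda^{(2)}_{ee}=\Lambda^{(2)}_{gg}$ and $\delta^{(2)}=0$. Its matrix is
\begin{equation}
M^{(2)}=\begin{pmatrix}\Lambda-dd^\dagger/\|d\|^2&y_\perp\\
y_\perp^\dagger&\kappa-\kappa_1\end{pmatrix}.
\end{equation}
The vectors $\Lambda^{-1/2}d$ and $\Lambda^{-1/2}y_\perp$ are orthogonal in
the ordinary sense. Bessel's inequality therefore gives
\begin{equation*}
\Lambda-\frac{dd^\dagger}{\|d\|^2}\ge
\frac{y_\perp y_\perp^\dagger}{\|y_\perp\|^2},
\end{equation*}
where the right side is read as zero if $y_\perp=0$. Together with
(\ref{both}), this shows that $M^{(2)}\ge0$. By the case $\delta=0$ we have
$h^{(2)}\in\mathcal T$. Hence $h=h^{(1)}+h^{(2)}\in\mathcal T$, which
completes the proof of part (ii).

\subsection{On the failure for three modes with unequal covariances}

The example is obtained by linearizing the $2\times4$ family of
Ref.~\cite{ph} at its product endpoint. For $L=3$, choose a real orthonormal
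basis $f_0,\dots,f_3$ of the field states with at most one photon, such that
the vacuum is $(f_0+f_3)/\sqrt2$. In the atomic basis $|-\rangle,|+\rangle$
let
\begin{equation}
H=\begin{pmatrix}\mathbf 1&J\\
J^T&{\rm diag}(\frac12,1,1,\frac12)\end{pmatrix},\qquad
J=\sum_{l=0}^2f_lf_{l+1}^T .
\end{equation}
A vector $|-\rangle v+|+\rangle v'$ is orthogonal to $|+,0\rangle$ when
$v_0'=-v_3'$. On such vectors the quadratic forms of $H$ and of its partial
transpose are
\begin{equation*}
\sum_{l=0}^2|v_l+v'_{l+1}|^2+|v_3|^2\qquad\text{and}\qquad
\sum_{l=0}^2|v_{l+1}+v'_l|^2+|v_0|^2 .
\end{equation*}
By part (i), $e^{\epsilon h}$ is positive and PPT for every $\epsilon>0$. It
has finite trace when $\epsilon$ is small.

Consider the five vectors
\begin{gather*}
\psi_1=|-\rangle f_0-|+\rangle f_1,\qquad
\psi_2=|-\rangle f_1-|+\rangle f_2,\qquad
\psi_3=|-\rangle f_2+|+\rangle(f_0-f_3),\\
\psi_4=|-\rangle f_3-|+\rangle f_2,\qquad
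\psi_5=|-\rangle f_2-|+\rangle f_1 .
\end{gather*}
They are orthogonal to $|+,0\rangle$. The first form vanishes on
$\psi_1,\psi_2,\psi_3$, and the second on $\psi_4,\psi_5$. With $T_a$
denoting transposition of the atom, define
\begin{equation}
W=11\sum_{a=1}^3\psi_a\psi_a^\dagger
+11\sum_{a=4}^5(\psi_a\psi_a^\dagger)^{T_a}
-|+\rangle\langle+|\otimes f_1f_1^T .
\end{equation}
Then $\tr W\Pi=0$ and $\tr WH=-1$.

On the product vector $(s|-\rangle+|+\rangle)\otimes\sum_lx_lf_l$, the
expectation of $W$ is $11\sum_a|\ell_a|^2-|x_1|^2$, where
\begin{gather*}
\ell_1=sx_0-x_1,\qquad\ell_2=sx_1-x_2,\qquad\ell_3=sx_2+x_0-x_3,\\
\ell_4=s^*x_3-x_2,\qquad\ell_5=s^*x_2-x_1 .
\end{gather*}
These quantities satisfy
\begin{equation*}
s^*x_1=|s|^2\ell_3-s^*\ell_1-s\ell_2+s\ell_4-s^2\ell_5,\qquad
(|s|^2-1)x_1=s^*\ell_2+\ell_5 .
\end{equation*}
Apply the Cauchy-Schwarz inequality to the first identity for $0<|s|\le2$,
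and to the second for $|s|\ge2$. In both cases
$|x_1|^2\le11\sum_a|\ell_a|^2$. By continuity, $W$ is nonnegative on all
product vectors.

The projection of $e^{\epsilon h}$ onto at most one photon is
$\Pi+\epsilon H+O(\epsilon^2)$. On it, $W$ has expectation
$-\epsilon+O(\epsilon^2)$. For small $\epsilon$ the state is therefore
entangled. This proves part (iii).

\end{document}
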